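\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\def\para#1{\vskip .4\baselineskip\noindent{\bf #1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\hU}{\widehat U}
\newcommand{\hV}{\widehat V}
\newcommand{\bU}{\overline U}
\newcommand{\bV}{\overline V}

\begin{document}
\begin{frontmatter}
\title{Stochastic Lotka--Volterra Competition with Diffusion and Space-Time White Noise: A Complete Classification of the Longtime Behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper classifies the longtime behavior of the competitive reaction-diffusion system with space-time white noise introduced by Nguyen and Yin. The outcome is determined by the signs of two intrinsic growth rates and two invasion rates, and zero rates are included. The species coexist if and only if both invasion rates are positive. In that case the positive invariant measure is unique and solutions synchronize exponentially fast. The other cases give extinction, almost sure exclusion, bistability, or null recurrence. The noise may be degenerate, and it may act on one species only. For positive competition coefficients we require only that the two noise intensities do not vanish together on an interval. This requirement is sharp: whenever it fails, every pattern of nonzero signs of the invasion rates is compatible with arbitrarily many positive invariant measures.
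\end{abstract}
\end{frontmatter}

\section{Introduction}

For the Lotka--Volterra equations
\[
\dot U=U(m_1-a_1U-b_1V),\qquad \dot V=V(m_2-a_2V-b_2U),
\]
the result of competition is decided, apart from borderline cases, by whether each species can grow when it is rare and its competitor is at equilibrium. This principle is lost when the densities depend on space. The reaction-diffusion system can have stable segregated states even though neither species can invade the other \cite{MM83}, and global classifications such as \cite{HN16} restrict the competition coefficients. In another direction, the principle remains valid when nondegenerate environmental noise is added to the ordinary differential equations, with growth rates understood as Lyapunov exponents \cite{DY17,HN18}.

Nguyen and Yin \cite{NY21} combined the two effects in the system
\begin{equation}\label{main}
\begin{cases}
\partial_tU=\Delta U+U\big(m_1(x)-a_1(x)U-b_1(x)V\big)+\sigma_1(x)U\dot W_1,\\
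\partial_tV=\Delta V+V\big(m_2(x)-a_2(x)V-b_2(x)U\big)+\sigma_2(x)V\dot W_2,
\end{cases}
\end{equation}
on $[0,1]$, with Neumann boundary conditions and independent space-time white noises $\dot W_1,\dot W_2$. After establishing well-posedness, they proved \cite[Theorem 7.2]{NY21} that
\begin{equation}\label{old}
\max m_1<\tfrac12\min\sigma_1^2\quad\Longrightarrow\quad \E\log\int_0^1U(t,x)\,dx\to-\infty .
\end{equation}
They asked for conditions for extinction and coexistence, uniform in $x$, that leave out only critical cases \cite[Section 7.3]{NY21}. They also left open the uniqueness of invariant measures and the strong Feller property.

The closest later work is that of F\"oldes and Stacy \cite{FS26}. Their general theory applies to competitive Lotka--Volterra SPDEs with various noises, including white noise. Under positivity conditions on invasion rates, it gives persistence in the sense of occupation measures and the existence of a positive invariant measure. A complementary extinction theory for SPDEs is announced there; see also \cite{FS24}. For one species on a torus, Khoshnevisan, Kim, Mueller and Shiu \cite{KKMS} obtained a unique nontrivial invariant measure for weak noise and extinction for strong noise. Critical cases of several finite-dimensional models were treated by Nguyen and Strickler \cite{NS20}, who obtained extinction in time average.

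We prove two theorems. Theorem \ref{thm1} determines the behavior of \eqref{main} for all values of the growth and invasion rates, and it lists all invariant measures. Compared with \cite{FS26}, it adds for this system the necessity of the invasion criterion, uniqueness and exponential attraction of the coexistence state, the global description of exclusion and bistability, and the critical cases. There is no restriction on the size of the noise or of the competition. Theorem \ref{thm2} shows that our hypothesis on the support of the noise cannot be weakened.

The critical cases are the most delicate. A rare invader limits itself, but it also weakens the resident, so the nonlinear correction to its growth rate has no definite sign. We show instead that an invader of size $\delta$ stays rare for a mean time at least a negative power of $\delta$, whereas size $\delta$ is reached with probability $\delta^{o(1)}$. Together these facts exclude a positive stationary state.

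Section \ref{s2} states the results. Section \ref{s3} contains a priori estimates, Section \ref{s4} constructs the growth rates, and Section \ref{s5} identifies states that the noise can reach. Sections \ref{s6} and \ref{s7} treat the noncritical and critical cases. Section \ref{s8} proves sharpness, and Section \ref{s9} concludes.

\section{Formulation and main results}\label{s2}

As in \cite{NY21}, the coefficients belong to $C^2([0,1])$ and $m_i,a_i,b_i\ge0$. As in \cite[Section 6]{NY21}, we assume
\[
a_*:=\min_{i,x}a_i(x)>0 .
\]
Let $a^*$ and $b^*$ be the maxima of the $a_i$ and the $b_i$. The noises are defined for all real times and generate the filtration $(\F_t)$.

We write $|f|$ for the supremum norm, and $\osc f=\log(|f|/\min f)$ for $f>0$. Let $E_+$ and $E_{++}$ be the sets of pairs $z=(u,v)$ of nonnegative, respectively strictly positive, continuous functions on $[0,1]$, with $|z|=|u|+|v|$. Numbers are identified with constant functions. The competitive order is
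\[
(u,v)\preceq(u',v')\iff u\le u'\text{ and }v\ge v'.
\]
The letters $c,C$ denote positive constants that may change from line to line.

By \cite[Theorem 3.1, Propositions 3.2 and 6.1]{NY21}, for each $z\in E_+$ there is a unique mild solution $Z_t=(U_t,V_t)\in E_+$. It is continuous in $(t,x)$, it depends continuously on $z$ in $L^p(\Omega)$, and its transition semigroup $P_t$ is Feller. We denote by $\hU=\hU^u$ the first component of the solution from $(u,0)$, and by $\hV$ the second component of the solution from $(0,v)$.

\para{Growth rates.} For a given species $i$, we say that $w$ \emph{has potential $q$} if
\[
\partial_tw=\Delta w+qw+\sigma_iw\dot W_i
\]
with Neumann conditions. Potentials are adapted and almost surely bounded on bounded time intervals. The \emph{exponent} of $q$ is the limit of $t^{-1}\log w_t(x)$ for $w_0=1$. We say that it exists if the convergence is almost sure and uniform in $x$, and the limit is a constant.

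\begin{prop}\label{rates}
\begin{itemize}
\item[\rm(i)] The exponent $\gamma_i$ of the potential $m_i$ exists, and
\[
\gamma_i\le\max m_i-\frac12\Big(\int_0^1\sigma_i^{-2}dx\Big)^{-1}.
\]
\item[\rm(ii)] If $\gamma_1\le0$, then $\sup_u\E|\hU^u_t|\to0$, and we put $\bU=0$. If $\gamma_1>0$, the one-species equation has a strictly positive stationary solution $\bU$, which is a function of the past of $W_1$. For some $\theta>0$,
\begin{equation}\label{onesp}
\E|\hU_t^u-\bU_t|\le C\min\big\{1,\,(1\wedge\min u)^{-\theta}e^{-ct}\big\},\qquad t\ge1,\ u>0 .
\end{equation}
The process $\bV$ is defined in the same way.
\item[\rm(iii)] The exponent $\lambda_1$ of $m_1-b_1\bV$ for species $1$ and the exponent $\lambda_2$ of $m_2-b_2\bU$ for species $2$ exist.
\end{itemize}
\end{prop}

We call $\lambda_1,\lambda_2$ the \emph{invasion rates}. Our assumption on the noise is the following.

\para{Hypothesis (H).} \emph{Neither $\sigma_1^2+b_1\sigma_2^2$ nor $\sigma_2^2+b_2\sigma_1^2$ vanishes identically on a nonempty open interval.}
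\medskip

If $b_1,b_2>0$, this says that $\sigma_1^2+\sigma_2^2$ vanishes on no interval. For instance, $\sigma_2\equiv0$ is allowed. Define the event
\[
\Omega_1=\big\{t^{-1}\log|V_t|\to\lambda_2,\ \text{ and }|U_t-\bU_t|\to0\text{ exponentially fast}\big\},
\]
and define $\Omega_2$ by exchanging the species.

\begin{thm}\label{thm1}
Assume {\rm(H)} and let $Z_0=z\in E_{++}$. If $\gamma_1,\gamma_2\le0$, then $\E|Z_t|\to0$. Otherwise, up to exchanging the species, exactly one of the following cases applies.
\begin{itemize}
\item[\rm(a)] \emph{Coexistence: $\lambda_1,\lambda_2>0$.} There is a stationary solution $Z^*$ in $E_{++}$ such that
\[
\E|Z_t-Z_t^*|\le C(z)e^{-ct}.
\]
Its one-time law $\pi$ is the only invariant probability measure on $E_{++}$. If $\sigma_1$ and $\sigma_2$ have no zeros, then also $\|P_t(z,\cdot)-\pi\|_{TV}\le C(z)e^{-ct}$.
\item[\rm(b)] \emph{Exclusion: $\lambda_2<0\le\lambda_1$.} Then $\PP(\Omega_1)=1$.
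\item[\rm(c)] \emph{Bistability: $\lambda_1,\lambda_2<0$.} Then $\PP(\Omega_1)$ and $\PP(\Omega_2)$ are positive and add up to $1$.
\item[\rm(d)] \emph{Critical exclusion: $\lambda_2=0<\lambda_1$.} Then $\E|U_t-\bU_t|+\E|V_t|\to0$, but $\limsup_{t\to\infty}\min V_t>0$ a.s.
\item[\rm(e)] \emph{Doubly critical case: $\lambda_1=\lambda_2=0$.} Then $\E(|U_t|\wedge|V_t|)\to0$, but both $\limsup_{t\to\infty}\min U_t$ and $\limsup_{t\to\infty}\min V_t$ are positive a.s.
\end{itemize}
The invariant probability measures on $E_+$ are exactly the convex combinations of $\delta_{(0,0)}$, the laws of $(\bU_0,0)$ and $(0,\bV_0)$, and, in case {\rm(a)}, $\pi$.
\end{thm}

\begin{thm}\label{thm2}
Suppose that $\sigma_1=\sigma_2=0$ on a nonempty open interval. Prescribe $k\ge2$ and a sign, positive or negative, for each of $\lambda_1,\lambda_2$. Then there are smooth, strictly positive $m_i,a_i,b_i$ such that $\gamma_1,\gamma_2>0$, the invasion rates have the prescribed signs, and \eqref{main} has at least $2^k-2$ mutually singular invariant probability measures on $E_{++}$.
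\end{thm}

Thus, for given $(\sigma_1,\sigma_2)$, the classification holds for all positive $m_i,a_i,b_i$ if and only if $\sigma_1^2+\sigma_2^2$ vanishes on no interval.

\begin{rem}
Comparison with the linear equation gives $\limsup t^{-1}\log|U_t|\le\gamma_1$ a.s., without (H) and without $a_*>0$. By Proposition \ref{rates}(i), the condition in \eqref{old} implies $\gamma_1<0$. It therefore gives almost sure exponential extinction, uniformly in $x$.
\end{rem}

\begin{rem}
All five cases occur. Let $\gamma_1,\gamma_2>0$ and take $b_1,b_2$ constant. Then $\lambda_2$ does not depend on $b_1$ and equals $\gamma_2$ at $b_2=0$. By comparison, its difference quotients in $b_2$ lie between $-\E|\bU_0|$ and $-\E\min\bU_0$. So $\lambda_2$ changes sign at exactly one value of $b_2$, and the same holds for $\lambda_1$ and $b_1$.
\end{rem}

\section{Comparison and a priori estimates}\label{s3}

\para{Comparison.} We use the standard positivity principle. If $q$ and $g$ are adapted and locally bounded, the equation
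\[
\partial_tw=\Delta w+qw+g+\sigma_iw\dot W_i
\]
has a unique continuous solution, which is nonnegative when $w_0\ge0$ and $g\ge0$. (One stops $q$ and $g$, keeps finitely many modes of the noise, applies It\^o's formula to $\|w^-\|_{L^2}^2$, and passes to the limit; see \cite{DP93,Kot92}.) We also use a consequence of the weak formulation: if $w$ has potential $q$ and $r(t)>0$ is adapted and $C^1$, then $rw$ has potential $q+\dot r/r$.

\begin{lem}\label{comp}
Let $w,w'\ge0$ have potentials $q,q'$ for species $i$, and let $a=0$ or $a=a_i$. If $w_0\le w_0'$ and $q+aw\le q'+aw'$, then $w\le w'$. Moreover, solutions of \eqref{main} driven by the same noise preserve the order $\preceq$.
\end{lem}

\begin{proof}
The difference $w'-w$ has potential $q'-aw$ and nonnegative forcing $(q'+aw'-q-aw)w$. For two solutions of \eqref{main}, the difference $U'-U$ solves a linear equation with forcing $b_1U(V-V')$, and $V-V'$ solves one with forcing $b_2V'(U'-U)$. After stopping, Picard iteration in these two forcing terms converges, and every iterate is nonnegative.
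\end{proof}

Let $\Phi^u_{s,t}$, $t\ge s$, have potential $m_2-b_2\hU^u$ for species $2$, with $\Phi^u_{s,s}=1$. Write $\Phi_t=\Phi^u_{0,t}$ and $I_t=\int_0^t|V_s|\,ds$. The pair $(\hU,\Phi)$ solves \eqref{main} with $b_1=a_2=0$, which we call the \emph{linearized system}. By comparison,
\begin{equation}\label{cocycle}
(\min\Phi_{r,s})\,\Phi_{s,t}\le\Phi_{r,t}\le|\Phi_{r,s}|\,\Phi_{s,t},\qquad r\le s\le t .
\end{equation}

\begin{lem}
For $u\ge0$ and $v>0$,
\begin{gather}
e^{-b^*I_t}\hU_t\le U_t\le\hU_t,\label{Ubd}\\
\frac{\Phi_t}{1/\min v+a^*\int_0^t|\Phi_s|ds}\le V_t\le|v|\,\Phi_t\exp\Big((b^*)^2I_t\int_0^t|\hU_s|ds\Big).\label{Vbd}
\end{gather}
Let $\widetilde U$ be a positive solution of the one-species equation, and put $A_{s,t}=a_*\int_s^t\min\widetilde U_r\,dr$. If $U_s>0$ (with $V=0$ allowed), then for $t\ge s$
\begin{equation}\label{ratio}
-e^{-A_{s,t}}\le\frac{\widetilde U_t}{U_t}-1\le e^{b^*(I_t-I_s)}\Big(\Big|\frac{\widetilde U_s}{U_s}\Big|e^{-A_{s,t}}+b^*\!\int_s^t|V_r|e^{-A_{r,t}}dr\Big).
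\end{equation}
\end{lem}

\begin{proof}
Each step is an application of Lemma \ref{comp}. First, $U\le\hU$. Hence the potential of $U$ is at least that of $\hU$ minus $b^*|V|$, which proves \eqref{Ubd}. It follows that the potential of $V$ exceeds that of $\Phi$ by at most $(b^*)^2I_t|\hU_t|$. This is the upper bound in \eqref{Vbd}. For the lower bound, compare $V$ with $r\Phi$, where $\dot r=-a^*|\Phi|r^2$ and $r(0)=\min v$.

For \eqref{ratio}, put $\alpha=a_*\min\widetilde U$ and $w=\widetilde U/(1+y(t))$. The potential $q$ of $w$ satisfies
\[
q+a_1w=m_1-\frac{\dot y+a_1\widetilde Uy}{1+y}.
\]
The choice $\dot y=-\alpha y+b^*|V|(1+y)$, $y(s)=|\widetilde U_s/U_s|$ gives $w\le U$. The choice $\dot y=-\alpha y$, with $y(s)\in(-1,0)$ close to $-1$, gives $w\ge U$. Solving these two linear equations proves \eqref{ratio}.
\end{proof}

\para{Bounds on unit time intervals.} The next proof adapts the stopping time argument of Mueller \cite{Mue91}; see also \cite{KKMS}.

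\begin{lem}\label{apriori}
There are $\kappa\ge1$ and i.i.d.\ variables $\zeta_n\ge1$ with all exponential moments, $\zeta_n$ depending only on the noise in $[n,n+1]$, such that the following holds for $t\in(n,n+1]$. A solution with potential $0$ or $m_i$ that equals $1$ at time $n$ lies in $[e^{-\zeta_n},e^{\zeta_n}]$ at time $t$. For every initial condition,
\begin{gather}
1+|\hU_t|\le e^{\zeta_n}\min\{1+|\hU_n|,\,(t-n)^{-1}\},\label{down}\\
(1+a^*+b^*)\int_n^{n+1}|\hU_s|\,ds\le\zeta_n+\kappa\log(1+|\hU_n|),\label{intbd}
\end{gather}
and likewise for $\hV$.
\end{lem}

\begin{proof}
Take $n=0$ and $T_0=0$. Let $w^k$ have potential $0$ and equal $1$ at time $T_k$. Let $T_{k+1}$ be the first later time at which $w^k$ leaves $(1/2,2)$ at some point. The times $T_k$ form a renewal sequence with $T_1>0$ a.s. For $N=\#\{k\ge0:T_k\le1\}$ and every $r>0$ we have
\[
\PP(N>k)\le e^r(\E e^{-rT_1})^k .
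\]
So $N$ has all exponential moments. The solution with potential $0$ lies in $[2^{-N},2^N]$, and the potential $m_i$ changes it by a bounded factor.

Let $M=|m_1|+a_*$. Define $\rho$ by $\rho(0)=1+|u|$, by $\dot\rho=\rho(M-a_*\rho/2)$ between the times $T_k$, and by $\rho(T_k)=2\rho(T_k-)$ for $k\ge1$. Then $\rho\ge1$. By induction and Lemma \ref{comp}, $\hU\le\rho w^k\le2\rho$ on $[T_k,T_{k+1})$. The equations for $\log\rho$ and $1/\rho$ give, for $t\le1$,
\[
\rho(t)\le2^Ne^M\min\Big\{\rho(0),\frac2{a_*t}\Big\},\qquad
\frac{a_*}2\int_0^1\rho\,dt\le M+N\log2+\log\rho(0).
\]
Take for $\zeta_0$ a large multiple of the sum of the variables $N$ of the two species.
\end{proof}

In particular, all moments of $|Z_t|$ are bounded uniformly in $z$ and $t\ge1$. The usual kernel estimates for the mild equation on $[t-1,t]$, as in \cite[Section 4]{NY21}, then give
\begin{equation}\label{holder}
\sup_{z\in E_+,\,t\ge2}\E\|Z_t\|_{C^{1/4}}<\infty .
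\end{equation}

Call a positive solution $w$ \emph{admissible} if its potential differs from $m_i$ by at most $(a^*+b^*)(|\hU|+|\hV|)$. This includes $U,V,\hU,\hV$ and $\Phi$. For such $w$ and $t\in[n,n+1]$,
\begin{equation}\label{step}
e^{-Y_n}\min w_n\le w_t\le e^{Y_n}|w_n|,
\end{equation}
where $Y_0=3\zeta_0+2\kappa\log(1+|z|)$ and $Y_n=3\zeta_n+2\kappa\zeta_{n-1}$ for $n\ge1$. We also have
\begin{equation}\label{Phistep}
\Phi_{n,t}\le e^{\zeta_n}\quad(n\le t\le n+1),\qquad \Phi_{0,1}\ge e^{-2\zeta_0}(1+|u|)^{-\kappa}.
\end{equation}

\para{A Harnack estimate.} Let $\|X\|_*=\inf\{r>0:\E e^{|X|/r}\le2\}$. By the Borel--Cantelli lemma, a sequence bounded in this norm is almost surely at most $C\log n$ for large $n$, with $C$ deterministic.

\begin{lem}\label{harnack}
For admissible $w$, $\sup_{n\ge2}\|\osc w_n\|_*\le C$, with $C$ independent of the initial data. For $n=1$ the same holds with $C$ depending on $|z|$. Moreover, a nonzero component of $z\in E_+$ is a.s.\ strictly positive at all positive times.
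\end{lem}

\begin{proof}
Removing the potential on $[n-1,n]$ changes $\log w_n$ by at most $CY_{n-1}$. After conditioning on $\F_{n-1}$, it is therefore enough to bound $\|\osc w_1\|_*$ for potential $0$, uniformly in a deterministic $w_0=f>0$.

Let $G$ be the Neumann heat kernel. As in \cite{AJRS}, we divide by the heat flow. The ratio $R_t=w_t/G_tf$ satisfies
\[
R_t(x)=1+\int_0^t\!\!\int_0^1p^x_s(y)\sigma_i(y)R_s(y)\,W_i(ds,dy),\qquad
p_s^x(y)=\frac{G_{t-s}(x,y)G_sf(y)}{G_tf(x)}.
\]
By the method of images, $p^x_s$ is a mixture of Gaussian densities of variance $2s(t-s)/t$, folded into $[0,1]$. Hence, for $t\le1$, it is a probability density bounded by $C(s(t-s)/t)^{-1/2}$. The image formula also gives $|\partial_x\log G_r(x,y)|\le C/r$ for $r\le1$, and so $\|\partial_xp^x_s\|_{L^1}\le C/(t-s)$. Therefore
\[
\int_0^t\|p_s^x\|_{L^2}^2ds\le Ct^{1/2},
\]
\[
\int_0^t\|p^x_s-p_s^{x'}\|_{L^2}^2ds\le C\int_0^t\Big(\frac{t}{s(t-s)}\Big)^{1/2}\Big(\frac{|x-x'|}{t-s}\Big)^{1/4}ds\le Ct^{1/4}|x-x'|^{1/4}.
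\]
The quantity $\sup_{s\le t,y}\|R_s(y)\|_{L^{16}(\Omega)}$ is finite because $f>0$. By the Burkholder inequality and the first bound, it is at most $2$ for all $t$ below a constant independent of $f$. The two bounds and Kolmogorov's criterion now give
\begin{equation}\label{short}
\E\sup_x|R_t(x)-1|\le Ct^{1/8}
\end{equation}
for small $t$, uniformly in $f$.

Divide $[0,1]$ into $k$ equal steps, with $k$ large. Call a step successful if the ratio restarted at its beginning lies in $[1/2,3/2]$ at its end. By \eqref{short}, each step is successful with conditional probability at least $1/2$. Since $e^{-Ck}\le G_{1/k}\le e^{Ck}$, we have $\osc w\le Ck$ at the end of the first successful step. From then until time $1$, $\osc w$ increases by at most $2\zeta'$, where $\zeta'$ is distributed as $\zeta_0$. Hence
\[
\PP\big(\osc w_1>(C+2)k\big)\le2^{-k}+\PP(\zeta_0>k),
\]
which is the required bound.

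By approximation, \eqref{short} extends to nonzero $f\ge0$. So $\PP(\min w_t>0)\to1$ as $t\downarrow0$. Strict positivity is preserved by Lemma \ref{apriori}, and it is unaffected by a locally bounded potential. This proves the last assertion.
\end{proof}

\section{Growth rates and a single species}\label{s4}

\para{Existence of exponents.} Let $\overline\Phi_{s,t}$ start from $1$ at time $s$. Let its potential be $m_i$ or, once $\bU$ has been constructed, $m_2-b_2\bU$. As in \eqref{cocycle}, $\log|\overline\Phi_{k,n}|$ is subadditive and $\log\min\overline\Phi_{k,n}$ is superadditive over the ergodic shift of the noise. By Lemma \ref{harnack}, their difference has bounded expectation. Kingman's theorem therefore gives a common limit $\lambda$, and \eqref{step} extends the convergence to real times. Since $n\lambda$ lies between the two expectations,
\begin{equation}\label{kingman}
n\lambda-C\le\E\log\min\overline\Phi_{0,n}\le\E\log|\overline\Phi_{0,n}|\le n\lambda+C .
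\end{equation}

Let $L$ have potential $m_i$ with $L_0=1$, and let $p=L/\int L$. By It\^o's formula, $\log\int L_t$ has drift $\int m_ip-\frac12\int\sigma_i^2p^2$. Its martingale part is square integrable by Lemma \ref{apriori}. The Cauchy--Schwarz inequality gives $\int\sigma_i^2p^2\ge(\int\sigma_i^{-2})^{-1}$. This proves Proposition \ref{rates}(i), and it reduces (iii) to (ii).

\para{A Lyapunov function.} Set
\[
D_1(z)=\log^+\frac1{\min u}+2\kappa\log(1+|v|),\qquad
D_2(z)=\log^+\frac1{\min v}+2\kappa\log(1+|u|).
\]
Passing from a logarithmic drift to a small power, as we do next, is familiar from persistence theory \cite{HN18}.

\begin{lem}\label{drift}
For integers $T\ge1$ and $1\le t\le T$,
\begin{equation}\label{crude}
D_2(Z_t)\le D_2(z)+C(\zeta_0+\dots+\zeta_{T-1}).
\end{equation}
Suppose that $\inf_{u\ge0}\E\log\min\Phi^u_{1,T}\to\infty$ as $T\to\infty$. Then for every sufficiently small $\theta>0$,
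\begin{equation}\label{lyap}
P_te^{\theta D_2}\le Ce^{-ct}e^{\theta D_2}+C,\qquad t\ge1 .
\end{equation}
\end{lem}

\begin{proof}
Put $S=\zeta_0+\dots+\zeta_{T-1}$. By \eqref{cocycle}, \eqref{Vbd} and \eqref{Phistep},
\[
\frac1{\min V_t}\le\Big(\frac1{\min v}+a^*Te^S\Big)\frac{e^{2\zeta_0}(1+|u|)^\kappa}{\min\Phi_{1,t}} .
\]
Together with \eqref{down} and \eqref{step}, this gives \eqref{crude}. At $t=T$ it gives
\[
e^{D_2(Z_T)}\le e^{D_2(z)+\Xi}+e^{D_2(z)/2+CS},\qquad
\Xi=2\zeta_0+2\kappa\zeta_{T-1}-\log\min\Phi_{1,T},
\]
where $|\Xi|\le CS$. Fix $T$ such that $\E\Xi\le-1$ for all $u$. For small $\theta$ we then have
\[
\E e^{\theta\Xi}\le1-\theta+\theta^2\E[\Xi^2e^{|\Xi|}]\le1-\theta/2 .
\]
Consequently
\[
P_Te^{\theta D_2}\le(1-\theta/2)e^{\theta D_2}+Ce^{\theta D_2/2}\le(1-\theta/4)e^{\theta D_2}+C .
\]
Iterate this inequality and use \eqref{crude} for the remaining time.
\end{proof}

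The next lemma uses the weighted norm device of Hairer and Mattingly \cite{HM11}.

\begin{lem}\label{kill}
Let $Q$ be a sub-Markov kernel and $F\ge1$. Suppose that $QF\le F/2+K$, and that $Q1\le1-p$ on $\{F\le4K\}$, where $K,p>0$. Then $Q^n1\le Ce^{-cn}F$.
\end{lem}

\begin{proof}
Let $\beta=p/(2K)$. The function $Q(1+\beta F)$ is at most $1-p/2+\beta F/2$ on $\{F\le4K\}$, and at most $1+3\beta F/4$ elsewhere. In both regions this is at most $e^{-c}(1+\beta F)$ for some $c>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rates}{\rm(ii)}]
Suppose that $\gamma_1>0$. Apply Lemma \ref{drift} with the species exchanged, $b_1=0$ and $v=0$. Its hypothesis holds by \eqref{kingman}. For $F(u)=(1\wedge\min u)^{-\theta}$ we obtain
\begin{equation}\label{lyap1}
\E F(\hU_t^u)\le Ce^{-ct}F(u)+C,\qquad t\ge1 .
\end{equation}
Let $A_{0,t}=a_*\int_0^t\min\hU^u_s\,ds$ and $Qf(u)=\E[e^{-A_{0,T}}f(\hU^u_T)]$, with $T$ large. By monotonicity, $Q1(u)\le Q1(\delta)<1$ for $u\ge\delta>0$. Lemma \ref{kill} therefore gives $\E e^{-A_{0,t}}\le CF(u)e^{-ct}$.

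For $u\le u'$, the left inequality in \eqref{ratio} gives $0\le\hU_t^{u'}-\hU^u_t\le e^{-A_{0,t}}\hU_t^{u'}$. Apply the Cauchy--Schwarz inequality, and compare a general pair with $u\wedge u'$. This yields
\[
\E|\hU_t^u-\hU_t^{u'}|\le C\big(F(u)+F(u')\big)e^{-ct},\qquad t\ge1 .
\]
By this bound and \eqref{lyap1}, the values at time $t$ of the solutions started from $1$ at time $-s$ are Cauchy in $L^1(\Omega;C[0,1])$ as $s\to\infty$. Their limit $\bU_t$ is a stationary function of the past noise. It solves the equation by continuous dependence on the data, and $\E F(\bU_0)<\infty$ by Fatou's lemma. Taking $u'=\bU_0$ proves \eqref{onesp}.

Suppose that $\gamma_1\le0$. Comparison with $rL$, where $\dot r=-a_*(\min L)r^2$, gives $\hU_t^u\le L_t/(a_*\int_0^t\min L_s\,ds)$. The function $\psi(t)=\sup_u\E\min\hU_t^u$ is nonincreasing by the Markov property, and
\[
a_*\int_1^T\psi(t)\,dt\le\E\log^+\!\int_0^T\min L_t\,dt+\E\zeta_0=o(T).
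\]
Indeed, $T^{-1}\log^+\int_0^T\min L_t\,dt$ tends to $0$ a.s., and it is bounded in $L^2$ by Lemma \ref{apriori}. So $\psi(t)\to0$. Lemma \ref{harnack} and the uniform moment bounds give $\sup_u\E|\hU_n^u|\to0$. This supremum is also nonincreasing in time, which completes the proof.
\end{proof}

For either sign of $\gamma_1$ we now have, uniformly in $u\ge0$,
\[
\E\log\min\Phi^u_{1,T}\ge\lambda_2(T-1)-C-b^*\int_1^T\E|\hU_t^{u\vee1}-\bU_t|\,dt\ge\lambda_2T-o(T).
\]
Hence \emph{\eqref{lyap} holds whenever $\lambda_2>0$}.

Note also that $\lambda_i\le\gamma_i$, and that $\lambda_2=\gamma_2$ if $\gamma_1\le0$. So in cases (a)--(e) of Theorem \ref{thm1} we always have $\gamma_1>0$. We also have $\gamma_2>0$ whenever $\lambda_1\le0$ or $\lambda_2>0$.

\section{Accessibility}\label{s5}

Hypothesis (H) enters only through the following proposition.

\begin{prop}\label{access}
Assume {\rm(H)} and $\gamma_1>0$. There is $c_0>0$ such that for all $R,\eps>0$ and all sufficiently large $T$,
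\[
\inf\big\{\PP_z(\min U_T>c_0,\ |V_T|<\eps):z\in E_{++},\ D_1(z)\le R\big\}>0 .
\]
The same holds for the linearized system.
\end{prop}

\begin{proof}
By monotonicity it suffices to consider $z=(e^{-R},e^R)$.

\emph{Step 1: a controlled path.} Let $\varphi=(\varphi_1,\varphi_2)$ solve the noiseless system from $z$, with $m_i$ replaced by $m_i+k_i\sigma_i^2$, where $k_1=N$ and $k_2=-N$. For large $t$ we have $b_1\varphi_2\le C_1$, with $C_1$ independent of $N$ and $z$. This follows from the logistic bound on $\varphi_2$, or from $b_1=0$ in the linearized case.

Choose $\ell$ with $\pi^2/(4\ell^2)>|m_2|+1$. By (H), there are finitely many disjoint closed intervals $J_j\subset(0,1)$ with two properties. On each $J_j$, either $\sigma_2^2>0$ throughout or $b_2\sigma_1^2>0$ throughout. If $J'$ is the union of their middle halves, every component of $[0,1]\setminus J'$ is shorter than $\ell$.

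On an interval of the second kind, let $e_j$ be the first Dirichlet eigenfunction, with maximum $1$. At large times $\rho(t)e_j$ is a subsolution for $\varphi_1$ if
\[
\dot\rho=\rho\big(N\min_{J_j}\sigma_1^2-\pi^2|J_j|^{-2}-C_1-a^*\rho\big).
\]
Thus, for large $N$ and then large $t$, the potential of $\varphi_2$ is at most $|m_2|-cN\1_{J'}$, with $c$ independent of $N$. As $N\to\infty$, the lowest Neumann eigenvalue of $-\Delta+cN\1_{J'}$ increases to the minimum of the Rayleigh quotient over functions vanishing on $J'$. That minimum is at least $\pi^2/(4\ell^2)$. So for large $N$, $\varphi_2(t)\to0$ in $L^2$, and hence uniformly by parabolic smoothing.

For large $N$, the top eigenvalue $\mu$ of $\Delta+m_1+N\sigma_1^2$ is positive. If $\sigma_1\not\equiv0$, this follows by testing with a constant; otherwise $\mu=\gamma_1$. Fix such an $N$, independently of $z$, and let $e_0>0$ be the eigenfunction with $|e_0|=1$. At large times $\rho e_0$ is a subsolution for $\varphi_1$ if $\dot\rho=\rho(\mu/2-a^*\rho)$. Therefore
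\[
\liminf_{t\to\infty}\min\varphi_1(t)\ge\frac{\mu\min e_0}{2a^*}=:2c_0 .
\]

\emph{Step 2: following the path.} Fix $T$, and let $\eta>0$ be less than half the minimum of $\varphi_1$ and $\varphi_2$ on $[0,T]\times[0,1]$. It remains to show that $\sup_{t\le T}|Z_t-\varphi(t)|<\eta$ with positive probability. This is a support statement in the spirit of \cite{BMS95}, and we prove it by feedback.

Let $\tau=T\wedge\inf\{t:|Z_t-\varphi(t)|\ge\eta\}$, and write $Z^1=U$, $Z^2=V$. For $K\ge1$, the controls
\[
h_i=\sigma_i\big(k_i-K(Z^i-\varphi_i)/Z^i\big)\1_{\{t\le\tau\}}
\]
are bounded. By Girsanov's theorem, $\dot W_i'=\dot W_i-h_i$ are independent white noises under an equivalent measure $\mathbb Q$. Up to time $\tau$, the error $d_i=Z^i-\varphi_i$ satisfies
\[
\partial_td_i=(\Delta-K\sigma_i^2)d_i+g_i+\sigma_iZ^i\dot W_i',\qquad|g_i|\le C(|d_1|+|d_2|).
\]
Here and below, $C$ is independent of $K$. Let $G^K\le G$ be the kernel of $\Delta-K\sigma_i^2$. Let $S_i$ be the stochastic convolution of $\sigma_iZ^i\1_{\{t\le\tau\}}$ with $G^K$ and $W_i'$. By Gronwall's inequality,
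\[
\sup_{t\le\tau}|Z_t-\varphi(t)|\le C\sum_i\sup_{t\le T}|S_i(t)| .
\]

We use the factorization formula \cite{DZ92}, with
\[
\Theta_s(x)=\int_0^{s}\!\!\int_0^1(s-r)^{-1/8}G^K_{s-r}(x,y)\,\sigma_i(y)Z^i_r(y)\1_{\{r\le\tau\}}\,W_i'(dr,dy).
\]
Since $|G^K_tf|\le Ct^{-1/32}\|f\|_{L^{16}}$, H\"older's inequality gives
\[
\sup_{t\le T}|S_i(t)|\le C\|\Theta\|_{L^{16}([0,T]\times[0,1])} .
\]
The function $\psi_x(r)=\int G^K_r(x,y)\sigma_i^2(y)dy$ is bounded. Also $\int_0^\infty\psi_x(r)\,dr\le1/K$, because $K\psi_x=-\partial_r\int G_r^K(x,y)dy$. Apply the Burkholder inequality and split the integral at $r=1/K$ to get
\[
\|\Theta_s(x)\|_{L^{16}(\mathbb Q)}^2\le C\int_0^Tr^{-3/4}\psi_x(r)\,dr\le CK^{-1/4}.
\]
For large $K$, the event $\{\sup_{t\le\tau}|Z_t-\varphi(t)|<\eta\}$ therefore has positive probability under $\mathbb Q$, and hence under $\PP$. On this event $\tau=T$.
\end{proof}

When both $\gamma_i$ are positive, we use one constant $c_0$ for both species and put $z_0=(c_0,c_0)$. By the conditional Borel--Cantelli lemma, almost surely and for every $\eps>0$,
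\begin{equation}\label{io}
\liminf_nD_1(Z_n)<\infty\ \Longrightarrow\ Z_n\succeq(c_0,\eps)\text{ for infinitely many }n .
\end{equation}

\section{Coexistence and extinction}\label{s6}

\para{Coexistence.} We couple independent copies until they become ordered, following \cite{KS12}. For the use of order in ergodicity and synchronization of SPDEs, see \cite{BS20,FGS17}.

\begin{proof}[Proof of Theorem \ref{thm1}{\rm(a)}, first part]
Let $F=e^{\theta D_1}+e^{\theta D_2}$ with $\theta$ small. By \eqref{lyap}, $P_tF\le Ce^{-ct}F+C$ for $t\ge1$.

Run independent copies $Z,Z'$ from $z,z'$, and let $\tau$ be the first positive multiple of $T$ at which $Z\preceq Z'$. Apply Lemma \ref{kill} to the pair killed at $\tau$, with the function $F(z)+F(z')$. The drift condition holds for all large $T$, with $K$ independent of $T$. By Proposition \ref{access}, for large $T$ the probability that $Z_T\preceq z_0\preceq Z_T'$ is bounded below on $\{F(z)+F(z')\le4K\}$. Hence
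\[
\PP(\tau>t)\le C\big(F(z)+F(z')\big)e^{-ct}.
\]

The function $f(z)=\int_0^1(u-v)\,dx$ is increasing, and so is $P_sf$. Therefore, for $t\ge1$,
\[
P_tf(z)-P_tf(z')\le\E\big[(|Z_t|+|Z_t'|)\1_{\{\tau>t\}}\big]\le C\big(F(z)+F(z')\big)e^{-ct}.
\]
If $z\succeq z'$, the left side equals $\E\|Z^z_t-Z^{z'}_t\|_{L^1}$ for solutions driven by the same noise. A general pair lies between its minimum and its maximum for $\preceq$, and at these two points $F$ is at most $F(z)F(z')$. The interpolation inequality $|g|\le C\|g\|_{L^1}^{1/5}\|g\|_{C^{1/4}}^{4/5}$ and \eqref{holder} now give
\[
\E|Z_t^z-Z_t^{z'}|\le CF(z)F(z')e^{-ct},\qquad t\ge2 .
\]
As in Section \ref{s4}, the solutions started from $(1,1)$ at time $-s$ converge as $s\to\infty$ to a stationary solution $Z^*$ with $\E F(Z_0^*)<\infty$. Taking $z'=Z^*_0$ gives the stated estimate, which implies the uniqueness of $\pi$.
\end{proof}

\begin{rem}
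In case (a), \eqref{lyap} gives $\limsup_t\PP(\min U_t\wedge\min V_t<\delta)\le C\delta^\theta$, with $C$ independent of $z$. This is the uniform permanence proposed in \cite[Section 7.3]{NY21}, in probability and hence in expectation. Its almost sure version is false, since \eqref{io} gives $\liminf_t|U_t|=\liminf_t|V_t|=0$ a.s.
\end{rem}

\para{Strong Feller property.} The next proof is a coupling by change of measure; see \cite{Wan13} for the method.

\begin{prop}\label{sf}
Suppose that $\sigma_1,\sigma_2$ have no zeros. Let $F=e^{\theta D_1}+e^{\theta D_2}$ with any $\theta>0$. For some $\nu\in(0,1)$,
\[
\|P_1(z,\cdot)-P_1(z',\cdot)\|_{TV}\le CF(z)|z-z'|^\nu,\qquad z,z'\in E_{++}.
\]
\end{prop}

\begin{proof}
We may assume that $\eps=|z-z'|$ is small. Let the components of $w$ have potential $0$, with $w_0=z'-z$. Then $|w_t|\le\eps e^{\zeta_0}$ for $t\le1$. Put $\widetilde Z_t=Z_t+(1-t)w_t$, so that $\widetilde Z_0=z'$ and $\widetilde Z_1=Z_1$.

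Let $\tau$ be the first time at which $|w|\ge\eps^{1/2}$ or a component of $Z$ leaves $(\eps^{1/8},\eps^{-1/8})$ at some point. Denote the reaction terms by $f_i$. Up to time $\tau\wedge1$, $\widetilde Z$ solves \eqref{main} with noises $\dot W_i+h_i$, where
\[
h_i=\frac{f_i(Z)-f_i(\widetilde Z)-w^i}{\sigma_i\widetilde Z^i}\1_{\{t<\tau\wedge1\}},\qquad|h_i|\le C\eps^{1/4}.
\]
By Girsanov's theorem, pathwise uniqueness and Pinsker's inequality, the total variation distance is at most $C\eps^{1/4}+\PP(\tau<1)$. By \eqref{step}, $\tau<1$ implies $C(\zeta_0+D_1(z)+D_2(z))\ge\log(1/\eps)$. By Markov's inequality, this event has probability at most $CF(z)\eps^\nu$ for small $\nu$.
\end{proof}

In case (a), the proposition and the inequality $1\wedge x\le\sqrt x$ give
\[
\|P_{t+1}(z,\cdot)-\pi\|_{TV}\le C\,\E\big[F(Z_t^*)^{1/2}|Z_t-Z_t^*|^{\nu/2}\big]\le C(z)e^{-ct}.
\]
This completes the proof of (a).

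\para{Exclusion and bistability.}

\begin{lem}\label{excl}
Assume {\rm(H)}, $\gamma_1>0$ and $\lambda_2<0$. For $z\in E_{++}$ we have $\PP_z(\Omega_1)>0$, and $\Omega_1$ occurs a.s.\ on $\{\liminf_nD_1(Z_n)<\infty\}$.
\end{lem}

\begin{proof}
Let $\Omega'=\{\limsup t^{-1}\log|V_t|<0\}$, and first start from $(c_0,\delta)$. By \eqref{onesp}, $\int_0^\infty|\hU-\bU|\,dt<\infty$ a.s. Hence $t^{-1}\log|\Phi_t|\to\lambda_2$ and $t^{-1}\int_0^t|\hU_s|ds\to\E|\bU_0|$ a.s. For a small constant $\eta>0$, the process
\[
\Psi_t=|\Phi_t|\exp\Big((b^*)^2\eta\int_0^t|\hU_s|ds\Big)
\]
therefore decays exponentially. On the event $\{\delta\int_0^\infty\Psi_t\,dt<\eta\}$, \eqref{Vbd} shows that $I_t$ never reaches $\eta$, and so $|V_t|\le\delta\Psi_t$ for all $t$. For small $\delta$ this event has probability at least $1/2$.

By monotonicity and Proposition \ref{access}, $\inf_{D_1(z)\le R}\PP_z(\Omega')>0$ for every $R$. L\'evy's zero-one law gives $\PP_{Z_n}(\Omega')\to\1_{\Omega'}$ a.s. Hence $\Omega'$ occurs a.s.\ on $\{\liminf_n D_1(Z_n)<\infty\}$.

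On $\Omega'$, apply \eqref{ratio} with $\widetilde U=\bU$ and $s=0$. Here $A_{0,t}/t\to a_*\E\min\bU_0>0$ and $I_\infty<\infty$. The integral in \eqref{ratio} is at most $I_\infty e^{-A_{t/2,t}}+I_\infty-I_{t/2}$. So $\bU_t/U_t\to1$ exponentially fast. Since $\log^+|\bU_t|=O(\log t)$, also $|U_t-\bU_t|\to0$ exponentially fast. The potential of $V$ thus differs from $m_2-b_2\bU$ by a quantity integrable in time, which gives $t^{-1}\log|V_t|\to\lambda_2$. Hence $\Omega'\subset\Omega_1$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}{\rm(b)} and {\rm(c)}]
In case (b) we need $\liminf_n D_1(Z_n)<\infty$ a.s. If $\lambda_1>0$, this follows from \eqref{lyap} and Fatou's lemma. If $\lambda_1=0$, it is Proposition \ref{recur} below with the species exchanged. That proposition does not use the present section.

In case (c), $\Omega_1$ and $\Omega_2$ are a.s.\ disjoint and have positive probability. On the complement $B$ of their union, both $D_1(Z_n)$ and $D_2(Z_n)$ tend to infinity. The sequences $|Z_n|$, $\osc U_n$ and $\osc V_n$ are tight, so $\1_B|Z_n|\to0$ in probability. By \eqref{step} and the moment bounds, $\E[\1_B|Z_t|]\to0$. With $L$ as in Section \ref{s4}, comparison gives
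\[
\frac1t\log|U_t|\ge\frac1t\log(|L_t|\min u)-\frac Ct\int_0^t|Z_s|\,ds .
\]
On $B$, the right side tends in probability to $\gamma_1>0$. Since $|U_t|$ is tight, $\PP(B)=0$.
\end{proof}

\section{The critical cases}\label{s7}

Throughout this section we assume (H), $\gamma_1>0$ and $\lambda_2=0$.

\para{Fluctuations of the linearized system.} For $u>0$, put $X_n=X_n^u=\log|\Phi^u_{0,n}|$.

\begin{lem}\label{fluct}
There is $\eta>0$ such that, for every $u>0$ and for each sign,
\begin{equation}\label{clt}
\liminf_n\PP(\pm X_n\ge\eta\sqrt n)\ge3\eta,\qquad\limsup_nX_n/\sqrt n\ge\eta\quad\text{a.s.}
\end{equation}
Moreover, for large $n$, with constants $c,C_2$ depending on $u$,
\begin{equation}\label{stay}
\PP\Big(\sup_{t\le n}\big(|\Phi_t|+|\hU_t|\big)\le n^{C_2}\Big)\ge cn^{-2/3}.
\end{equation}
\end{lem}

\begin{proof}
Let $\omega(u)=1+|\log u|$. By \eqref{onesp} and \eqref{intbd},
\begin{equation}\label{L1}
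\E\int_0^\infty|\hU_t^u-\bU_t|\,dt\le C\omega(u).
\end{equation}
Since $\lambda_2=0$, comparison and \eqref{kingman} give $|\E X_j^u|\le C\omega(u)$ for all $j$. Also, $\E X_j^u$ is nonincreasing in $u$.

Fix $n$ and consider the martingale $H_k=\E[X_n|\F_k]$, $0\le k\le n$. By \eqref{cocycle} and the Markov property,
\begin{equation}\label{corr}
|H_k-X_k|\le\osc\Phi_k+C\omega(\hU_k),\qquad H_k\le X_k+C\ \text{ on }\{\hU_k\ge c_0\}.
\end{equation}
From now on constants may depend on $u$, but not on $k$ or $n$. By \eqref{down}, \eqref{lyap1}, \eqref{step} and Lemma \ref{harnack}, the variables $\omega(\hU_k)$, $\osc\Phi_k$ and $X_{k+1}-X_k$ are bounded in $\|\cdot\|_*$. Hence so are $H_k-X_k$ and $H_{k+1}-H_k$. Burkholder's inequality gives
\begin{equation}\label{fourth}
\|H_n-H_0\|_{L^4}\le C\sqrt n .
\end{equation}

We next bound the variance from below. Choose $R$ such that the event $\{\omega(\hU_k)+\osc\Phi_k\le R\}$ has probability at least $1/2$ for all $k$. On this event $H_k\ge X_k-CR$. Apply Proposition \ref{access} to the linearized system. For every $\eps$ there are an integer $T$ and $p>0$ such that, on this event,
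\[
\PP\big(\hU_{k+T}>c_0,\ X_{k+T}\le X_k+\log\eps\ \big|\ \F_k\big)\ge p .
\]
For small $\eps$, \eqref{corr} then gives $\PP(H_{k+T}\le H_k-1)\ge p/2$ whenever $k+T\le n$. By orthogonality of martingale increments, $\E(H_n-H_0)^2\ge cn$ for large $n$.

Thus $\xi_n=(X_n-\E X_n)/\sqrt n$ is centered, with $\E\xi_n^2\ge c$ and $\E\xi_n^4\le C$. By H\"older's inequality, $\E\xi_n^+=\E\xi_n^-\ge c$. The Paley--Zygmund inequality now gives the first part of \eqref{clt}. By \eqref{L1}, $\sup_n|X_n^u-X_n^1|<\infty$ a.s., so $\eta$ can be chosen independently of $u$. For the same reason, restarting $(\hU,\Phi)$ from $(1,1)$ at a fixed time changes $X_n$ by an a.s.\ bounded amount. By Kolmogorov's zero-one law, $\limsup X_n/\sqrt n$ is therefore a.s.\ constant. The first part shows that it is at least $\eta$.

Finally, let $\tau$ be the first $k\le n$ with $H_k>H_0+1$, and $\tau=\infty$ if there is none. Optional stopping and \eqref{fourth} give
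\[
0=\E(H_{\tau\wedge n}-H_0)\ge\PP(\tau\le n)-C\sqrt n\,\PP(\tau>n)^{3/4}.
\]
So $\PP(\tau>n)\ge cn^{-2/3}$. Outside an event of probability at most $1/n$, we have $|H_k-X_k|+\zeta_k\le C\log n$ for all $k\le n$. Together with \eqref{down} and \eqref{Phistep}, this proves \eqref{stay}.
\end{proof}

Fix $c_1\in(0,c_0)$ such that $\PP(2c_1<\bU_0<1/(2c_1))>1-\eta$ and $\PP(e^{\zeta_0}\le1/c_1)\ge1/2$. The point of the next lemma is that the probability $\eta$ does not depend on the step size $M$.

\begin{lem}\label{jump}
For every $M>0$ there are an integer $n=n_M$ and $\delta_M\in(0,1)$ such that, for $0<\delta\le\delta_M$,
\begin{gather}
\PP_{(c_1,\delta)}\big(Z_n\succeq(c_1,e^{-M}\delta),\ I_n\le1\big)\ge\eta,\label{jdown}\\
\PP_{(1/c_1,\delta)}\big(Z_n\preceq(1/c_1,e^M\delta)\big)\ge\eta.\label{jup}
\end{gather}
\end{lem}

\begin{proof}
Use \eqref{clt}, \eqref{onesp} and Lemma \ref{harnack}. For large $n$, the event $\{\min\hU_n>c_1,\ |\Phi_n|<e^{-M}\}$ for $u=c_1$ has probability greater than $\eta$. So does the event $\{|\hU_n|<1/c_1,\ \min\Phi_n>e^M\}$ for $u=1/c_1$. Fix such an $n$.

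By \eqref{Vbd} and continuity,
\[
I_n\le\delta\int_0^n|\Phi_t|\exp\Big((b^*)^2\int_0^t|\hU_s|ds\Big)dt
\]
whenever the right side is less than $1$. So $I_n\to0$ in probability as $\delta\to0$. Then \eqref{Ubd} and \eqref{Vbd} give $(U_n,V_n/\delta)\to(\hU_n,\Phi_n)$ in probability, and the lemma follows.
\end{proof}

\para{Absence of a positive invariant measure.}

\begin{prop}\label{noinv}
The kernel $P_1$ has no invariant probability measure on $E_{++}$.
\end{prop}

\begin{proof}
Define
\[
g(z)=\E_z\int_0^\infty e^{-I_t}dt\in(0,\infty].
\]
This function is increasing for $\preceq$, and $g(z)\ge\E_z[e^{-I_n}g(Z_n)]$. We claim that $g\equiv\infty$ on $E_{++}$.

Start from $(c_1,\delta)$ with $\delta\le n^{-2C_2-3}$ and $n$ large, and consider the event in \eqref{stay}. As long as $t\le n$ and $I_t\le n^{-C_2-1}$, \eqref{Vbd} gives $|V_t|\le C\delta n^{C_2}$, and hence $I_t\le Cn^{-C_2-2}$. By continuity, $I_n\le1$ on this event. So $g(c_1,\delta)\ge cn^{1/3}$. In other words, for some $\nu>0$ and all small $\delta$,
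\[
g(c_1,\delta)\ge c\delta^{-\nu}.
\]
On the other hand, \eqref{jdown} gives $g(c_1,\delta)\ge(\eta/e)\,g(c_1,e^{-M}\delta)$ for $\delta\le\delta_M$. Choose $M$ with $\eta e^{\nu M-1}>1$. Then
\[
g(c_1,\delta_M)\ge c\,(\eta/e)^k(e^{-kM}\delta_M)^{-\nu}\to\infty\qquad(k\to\infty).
\]
By Proposition \ref{access}, the set $\{z\succeq(c_1,\delta_M)\}$ is reached with positive probability from every point of $E_{++}$. This proves the claim.

We finish with a version of Kac's return time argument. Suppose that $\mu$ is $P_1$-invariant on $E_{++}$. Start $Z$ from the law $\int_0^1\mu P_t\,dt$, which is invariant for all $P_t$. By stationarity,
\[
\E\Big[|V_0|\int_0^te^{-I_r}dr\Big]=\E\int_0^t|V_{t-r}|e^{-(I_t-I_{t-r})}dr=\E[1-e^{-I_t}]\le1 .
\]
Letting $t\to\infty$ gives $\E[|V_0|g(Z_0)]\le1$, which contradicts the claim.
\end{proof}

\para{Recurrence.}

\begin{prop}\label{recur}
For every $z\in E_{++}$, $\liminf_nD_2(Z_n)<\infty$ a.s.
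\end{prop}

\begin{proof}
Almost surely, $\zeta_k+\osc\Phi_k\le C\log n$ for all $k\le n$, once $n$ is large. Call $k\ge1$ a record if $X_k>X_j$ for all $j<k$. We have $X_{k+1}\le X_k+\zeta_k$. So by \eqref{clt}, for infinitely many $n$ there are at least $c\sqrt n/\log n$ records in $[1,n]$. At each of them,
\[
e^{X_k}\ge1,\qquad\int_0^k|\Phi_t|\,dt\le n^{C+1}e^{X_k},\qquad\min\Phi_k\ge n^{-C}e^{X_k}.
\]
By \eqref{Vbd} and \eqref{down}, $D_2(Z_k)\le C_3\log n$ at these records, with $C_3$ deterministic. For $\vartheta=1/(3C_3)$ it follows that
\begin{equation}\label{div}
\sum_ke^{-\vartheta D_2(Z_k)}=\infty\quad\text{a.s.}
\end{equation}

Choose $M$ with $e^{-\vartheta M/2}\le\eta$, and put
\[
\mathcal A=\{y\in E_{++}:y\preceq(1/c_1,\delta_M)\},\qquad\chi(y)=\sum_{k\ge1}k^{-3}\PP_y(Z_k\in\mathcal A).
\]
Start from any $y\in E_{++}$. With probability at least $1/2$ we have $e^{\zeta_0}\le1/c_1$. On that event, \eqref{down} and \eqref{crude} give $Z_1\preceq(1/c_1,ce^{-D_2(y)})$. By \eqref{jup} and monotonicity, $\PP_y(Z_{1+jn_M}\in\mathcal A)\ge\eta^j/2$ for some integer $j\le D_2(y)/M+C$. Hence
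\[
\chi\ge c(1+D_2)^{-3}e^{-\vartheta D_2/2}\ge ce^{-\vartheta D_2}.
\]
Let $\tau$ be the time of the $N$th visit to $\mathcal A$. By the Markov property,
\[
\E\sum_{n<\tau}\chi(Z_n)=\sum_{k\ge1}k^{-3}\,\E\#\{n<\tau:Z_{n+k}\in\mathcal A\}\le\sum_{k\ge1}k^{-3}(N+k)<\infty .
\]
In view of \eqref{div}, $\tau<\infty$ a.s. Thus $\mathcal A$ is visited infinitely often, and $D_2$ is bounded on $\mathcal A$.
\end{proof}

\para{Convergence at large deterministic times.} Proposition \ref{noinv} by itself controls only time averages. The next result is an analogue of Foguel's alternative in which the order replaces the existence of transition densities.

\begin{prop}\label{null}
Assume in addition that $\gamma_2>0$ and $\lambda_1\ge0$. Then for every $z\in E_{++}$, $D_1(Z_n)+D_2(Z_n)\to\infty$ in probability.
\end{prop}

\begin{proof}
Write $P=P_1$, and identify points with their Dirac masses. For probability measures on $E_{++}$, define
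\[
d(\mu,\mu')=\lim_{n\to\infty}\sup_f\,(\mu P^nf-\mu'P^nf),
\]
where $f$ ranges over the continuous increasing functions $E_+\to[0,1]$. The supremum is nonincreasing in $n$, because $P$ preserves this class. The function $d$ takes values in $[0,1]$ and satisfies the triangle inequality. Moreover, $d(\mu P,\mu'P)=d(\mu,\mu')$, and $d(y,y')=0$ if $y\preceq y'$. Finally, $d(\mu,\mu')\le\E d(\xi,\xi')$ for every coupling $(\xi,\xi')$ of $\mu$ and $\mu'$.

Suppose that the conclusion fails. Then $\limsup_nP^n(z,\mathcal K)>0$ for some set $\mathcal K=\{D_1+D_2\le R\}$. Let $Z,Z'$ be independent copies started from $z$, with joint filtration $(\mathcal G_n)$. The event $B$ that $(Z_n,Z_n')\in\mathcal K^2$ infinitely often has positive probability. By Proposition \ref{access} and the conditional Borel--Cantelli lemma, each of the relations
\[
Z_n\preceq z_0\preceq Z'_{n+1},\qquad Z_n\succeq z_0\succeq Z_n'
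\]
holds infinitely often a.s.\ on $B$.

The sequence $d(Z_n,Z'_{n+1})$ is a bounded submartingale in its own filtration, so it converges a.s. By the first relation, its limit is $0$ on $B$. Dominated convergence for conditional expectations (Hunt's lemma) gives
\[
d(Z_n,\delta_{Z_n'}P)\le\E[d(Z_n,Z_{n+1}')\,|\,\mathcal G_n]\to0\quad\text{a.s.\ on }B .
\]
Whenever the second relation holds, the left side is at least $d(z_0,\delta_{z_0}P)$. Hence $d(z_0,\delta_{z_0}P)=0$. The same argument applied to $d(Z_{n+1},Z_n')$ gives $d(\delta_{z_0}P,z_0)=0$.

It follows that for every $y\in E_{++}$,
\[
d(y,z_0)=d(\delta_yP,\delta_{z_0}P)\le d(\delta_yP,z_0)\le\E_yd(Z_1,z_0).
\]
So $d(Z_n,z_0)$ is a bounded submartingale under $\PP_y$. Both $\liminf_nD_i(Z_n)$ are finite a.s., by Proposition \ref{recur} or by \eqref{lyap}. By \eqref{io} for the two species, each of $Z_n\preceq z_0$ and $Z_n\succeq z_0$ occurs infinitely often. The submartingale therefore tends to $0$, and so $d(y,z_0)=0$. In the same way $d(z_0,y)=0$. Thus $d$ vanishes identically.

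In particular, $P^nf(z)-P^{n+1}f(z)\to0$ for every $f$ in our class. By \eqref{holder}, a subsequence of $P^n(z,\cdot)$ converges weakly on $E_+$ to a measure $\mu$. Since $\mathcal K$ is closed, the subsequence can be chosen so that $\mu(\mathcal K)>0$. By the Feller property, $\mu f=\mu Pf$ for all $f$ in our class. This class is closed under products and generates the Borel $\sigma$-field, so $\mu=\mu P$. By Lemma \ref{harnack}, $\mu$ is carried by pairs in which each component is either zero or strictly positive. Its normalized restriction to $E_{++}$ is therefore invariant, contrary to Proposition \ref{noinv}.
\end{proof}

\para{Completion of the proof of Theorem \ref{thm1}.} If $\gamma_1,\gamma_2\le0$, use $U\le\hU$, $V\le\hV$ and Proposition \ref{rates}(ii). The almost sure statements in (d) and (e) follow from Proposition \ref{recur}.

In case (e), Proposition \ref{null} and the tightness of $|Z_n|$ give $\min U_n\wedge\min V_n\to0$ in probability. Lemma \ref{harnack}, \eqref{step} and the moment bounds upgrade this to $\E(|U_t|\wedge|V_t|)\to0$.

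In case (d), the family $D_1(Z_t)$, $t\ge1$, is tight by \eqref{lyap}. If $\gamma_2>0$, the same argument therefore gives $\E|V_t|\to0$. If $\gamma_2\le0$, this follows from Proposition \ref{rates}(ii). Now use \eqref{ratio} with $\widetilde U=\bU$ and $s=t-T$. The family $|\bU_s/U_s|$, $s\ge1$, is tight, and $I_t-I_{t-T}\to0$ in $L^1$. The variable $A_{t-T,t}$ has the law of $A_{0,T}$, which tends to infinity with $T$. Letting $t\to\infty$ and then $T\to\infty$ shows that $|\bU_t/U_t-1|\to0$ in probability. By the moment bounds, $\E|U_t-\bU_t|\to0$.

Finally, by Lemma \ref{harnack}, an invariant measure splits into four invariant parts according to which components vanish. Proposition \ref{rates}(ii) identifies the parts with one species. Outside case (a), $|U_t|\wedge|V_t|\to0$ in probability from every starting point, so $E_{++}$ carries no mass. \qed

\section{Sharpness of the hypothesis on the noise}\label{s8}

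Where the noise vanishes, \eqref{main} is a deterministic parabolic system. Barriers of Keller--Osserman type, which blow up at the ends of an interval, shield that interval from the noise outside it.

\begin{proof}[Proof of Theorem \ref{thm2}]
Inside the noiseless interval, choose $k+1$ disjoint closed intervals $J_0,\dots,J_k$ of length $4\ell$, which we call cells. Put $a_i=1$ and $m_i=M:=\pi^2/\ell^2+2$. In each cell, use a coordinate centered at the midpoint. Let
\[
\phi=\cos\frac{\pi x}\ell\ \text{ on }Q=(-\ell/2,\ell/2),\qquad
\widetilde\phi=\cos\frac{\pi x}{2\ell}\ \text{ on }\widetilde Q=(-\ell,\ell),
\]
both extended by zero. The function $e^{2t}\phi$ is a subsolution on $Q$ for the potential $M$, so $\gamma_i\ge2$. The processes $\bU,\bV$ do not depend on the $b_i$. Fix $B\ge2M$ such that
\[
\gamma_1<B\,\E\min\bV_0,\qquad\gamma_2<B\,\E\min\bU_0 .
\]
By comparison and the ergodic theorem, $\lambda_i<0$ whenever $b_i\ge B$ everywhere.

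\emph{Barriers.} Let $Q_*$ be $Q$ or $\widetilde Q$, and let $\eps\in(0,1)$. There are an open interval $Q_*'$, containing $\overline{Q_*}$ and contained in the cell, and a smooth even function $\psi>0$ on $Q_*'$ with the following properties:
\begin{itemize}
\item $\psi\to\infty$ at the ends of $Q_*'$;
\item $\psi\le\eps$ on $Q_*$, and $\psi$ is constant on the middle two thirds of $Q_*$;
\item $\psi''+\psi(M-\psi)=0$ outside a compact subinterval of $Q_*$.
\end{itemize}
To construct $\psi$, solve the differential equation from the right endpoint of $Q_*$, with value $\eps$ and slope $p>0$. Then
\[
(\psi')^2=p^2+\tfrac23(\psi^3-\eps^3)-M(\psi^2-\eps^2),
\]
so the solution blows up within a distance that tends to $0$ as $p\to\infty$. Slightly to the left of the endpoint it lies in $(0,\eps)$. Join it there smoothly to a constant, staying in $(0,\eps)$, and reflect.

Let $\psi$ be such a barrier for $Q$ and $\eps=1/B$. Choose $B'\ge B$ so large that
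\[
\psi''+\psi(M-\psi-B'\phi)\le0\quad\text{on }Q',
\]
and set $b_2\equiv B'$. Next let $\widetilde\psi$ be a barrier for $\widetilde Q$ and $\eps=1/B'$. Choose a smooth $b_1\ge B$ which, in each cell, equals $B$ on $Q$ and is so large on $\{2\ell/3\le|x|\le\ell\}$ that
\[
\widetilde\psi''+\widetilde\psi(M-\widetilde\psi-b_1\widetilde\phi)\le0\quad\text{on }\widetilde Q' .
\]
On $\{|x|\le2\ell/3\}$ this inequality is automatic, since there $\widetilde\psi$ is constant and $b_1\widetilde\phi\ge B/2\ge M$. By the choice of $M$ we also have
\[
\phi''+\phi(M-\phi-b_1\psi)\ge0\ \text{ on }Q,\qquad
\widetilde\phi''+\widetilde\phi(M-\widetilde\phi-b_2\widetilde\psi)\ge0\ \text{ on }\widetilde Q .
\]

\emph{Invariant regions.} For each of the cells $J_1,\dots,J_k$, consider the closed subsets of $E_+$
\[
S=\{u\ge\phi\text{ on }Q,\ v\le\psi\text{ on }Q'\},\qquad
\widetilde S=\{v\ge\widetilde\phi\text{ on }\widetilde Q,\ u\le\widetilde\psi\text{ on }\widetilde Q'\}.
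\]
They are disjoint, since at the midpoint they require $u\ge1$ and $u\le1/B'$, respectively.

Both sets are almost surely forward invariant. Start in $S$ and fix a bounded time interval. There $U$ and $V$ are bounded, $U\ge0=\phi$ outside $Q$, and $V<\psi$ near the ends of $Q'$. Put
\[
r(t)=\sup_Q(\phi-U_t)^++\sup_{Q'}(V_t-\psi)^+ .
\]
The differential inequalities above and the maximum principle give $r(t)\le C\int_0^tr(s)\,ds$, with a finite random $C$. So $r\equiv0$. The argument for $\widetilde S$ is the same.

Select $S$ or $\widetilde S$ in each of the $k$ cells, using both choices at least once, and intersect the selected sets. This gives $2^k-2$ disjoint, nonempty, closed invariant sets, on each of which $|u|\ge1$ and $|v|\ge1$. By \eqref{holder} and the Krylov--Bogoliubov theorem, each carries an invariant probability measure. By Lemma \ref{harnack}, these measures are concentrated on $E_{++}$.

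\emph{Signs.} So far $\lambda_1,\lambda_2<0$. The invariant regions do not involve the values of $b_i$ in $J_0$. In that cell, $C(4\ell^2-x^2)^{-2}$ is a supersolution of the one-species equation and exceeds $1$, provided $C$ is large. By the construction of $\bU$ and $\bV$, there is therefore a deterministic $C_0$ with $\bU,\bV\le C_0$ on the interval $Q$ of $J_0$.

To make $\lambda_i$ positive, modify $b_i$ smoothly inside $J_0$, keeping it positive, so that $b_i\le1/C_0$ on $Q$. Then $e^t\phi$ is a subsolution on $Q$ of the equation defining $\lambda_i$, and so $\lambda_i\ge1$. The other invasion rate is unchanged. This produces all four sign patterns.
\end{proof}

\section{Conclusion}\label{s9}

For two competitors on an interval, multiplicative white noise restores the invasion principle, however weak the noise is, provided each species feels it on a dense set. The critical cases do not support a stationary coexistence state, although the critical species returns infinitely often. A single noiseless interval is enough to destroy the classification for suitable coefficients.

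Some questions are not settled here. The rates $\lambda_i$ are Lyapunov exponents, and we give no closed formula for them. In case (e) we do not determine how the probability is divided between the two species. We have also not treated self-limitation coefficients that vanish somewhere, or higher dimensions with colored noise.

\end{document}
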